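\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand\kk{\Bbbk}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\mm{\mathfrak{m}}
\newcommand\cB{\mathcal{B}}
\newcommand\cI{\mathcal{I}}
\newcommand\cJ{\mathcal{J}}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator\charac{char}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\pr{pr}

\begin{document}

\title{Bilinear edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The radicality theorem for parity binomial edge ideals is extended to
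all ideals generated by bilinear forms in $n$ pairs of indeterminates.
Such an ideal is radical if and only if each edge and each induced
cycle passes an explicit test. For a cycle, the test is that a
$2\times2$ matrix be diagonalizable. Radicality is shown to force
$F$-injective or Du Bois singularities. The minimal primes and a
primary decomposition are determined in all cases. For parity binomial
edge ideals in characteristic two, this corrects a published
decomposition. The radicality criterion extends to all multihomogeneous
quadrics and, for edges given by invertible matrices, to any number of
indeterminates per vertex.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many ideals are built from a graph by giving each vertex a pair of
indeterminates and each edge a bilinear equation. The determinants
$x_iy_j-x_jy_i$ generate the binomial edge ideal, which is always
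radical \cite{HHHKR,Oh}. The forms $x_ix_j-y_iy_j$ generate the parity
binomial edge ideal~$\cI_G$. Kahle, Sarmiento and Windisch found its
minimal primes and proved that it is radical exactly when $G$ is
bipartite or the characteristic is not two
\cite[Theorems~4.15, 5.5, Remark~5.1]{KSW}. Herzog, Macchia, Saeedi
Madani and Welker obtained the radicality statement independently, in
other coordinates~\cite{HMSW}.

In these results all edges carry the same binomial. Here the forms are
arbitrary: they may vary with the edge, they may factor, and an edge
may carry several of them. Let $\kk$ be an algebraically closed field
and $R=\kk[x_1,y_1,\dots,x_n,y_n]$. Write $v_i=(x_i,y_i)^{\mathsf T}$
and $V_i=\kk x_i+\kk y_i$.

\begin{defn}
Let $G$ be a simple graph on $[n]$, with a nonzero subspace
$W_{ij}\subseteq V_iV_j$ for each edge~$ij$. The ideal $I\subseteq R$
generated by all $W_{ij}$ is a \emph{bilinear edge ideal}.
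\end{defn}

Three configurations produce nilpotents in $R/I$. Let
$\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{defn}\label{d:obstructions}
An edge $ij$ is a \emph{singlet} if $W_{ij}$ is the kernel of a
nondegenerate pairing $V_i\otimes V_j\to\kk$. It is \emph{tangent} if
$\dim W_{ij}=2$ and $W_{ij}$ contains, up to scalars, exactly one
nonzero product of linear forms. An induced cycle
$i_1,\dots,i_r,i_{r+1}=i_1$ with $r\ge3$ is \emph{parabolic} if, for a
suitable starting vertex,
\begin{itemize}
\item each $W_{i_ki_{k+1}}$ is spanned by one form
$v_{i_k}^{\mathsf T}B_kv_{i_{k+1}}$,
\item the matrices $B_2,\dots,B_r$ are invertible, and
\item the \emph{monodromy} $M=\Omega B_1\Omega B_2\cdots\Omega B_r$ is
not diagonalizable.
\end{itemize}
\end{defn}

Our main result, Theorem~\ref{t:radical}, says that $I$ is radical if
and only if there is no singlet, no tangent edge, and no parabolic
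cycle. It also says that whenever $R/I$ is reduced, it is $F$-injective
in positive characteristic and Du Bois in characteristic zero. This
second statement fails with three indeterminates per vertex, and
$F$-injective cannot be improved to $F$-pure (Example~\ref{e:sharp}).

\begin{remark}
For $\cI_G$, the monodromy of a cycle of length $r$ is
$\pm\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)^r$. It is
diagonalizable unless $r$ is odd and $\charac(\kk)=2$, and this
recovers the radicality theorem of~\cite{KSW}. Parabolic cycles exist
in every characteristic. One is given by
$\ideal{x_1x_2,\ x_2y_3-x_3y_2,\ x_3y_1-x_1y_3}$.
\end{remark}

Theorem~\ref{t:quadrics} also admits quadrics in a single pair
$x_i,y_i$, and so decides radicality for all ideals generated by
multihomogeneous quadrics in~$R$. Theorem~\ref{t:rows} allows any
number of indeterminates per vertex when the edges carry invertible
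matrices. It contains Rauh's theorem that generalized binomial edge
ideals are radical~\cite{Ra}.

Theorems~\ref{t:decomposition} and~\ref{t:minimal} give a primary
decomposition and the minimal primes of every bilinear edge ideal. The
decomposition can be redundant. We identify the necessary components
when each edge carries one nondegenerate form
(Theorem~\ref{t:blocked}), but give no such test in general. For
$\cI_G$ in characteristic two, every disconnector in the sense
of~\cite{KSW} turns out to contribute an associated prime. The
decomposition in \cite[Theorem~5.9]{KSW} omits some of them
(Example~\ref{e:correction}).

The proofs compare $R/I$ with subschemes of products of projective
lines, one for each set of vertices. Section~\ref{s:saturation} shows
that these schemes determine $I$ in the absence of singlets.
Section~\ref{s:boxes} shows that they are locally defined by monomials.

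Several ingredients have precedents. The dual of $(R/I)_{(1,\dots,1)}$
is the solution space of an instance of quantum $2$-SAT. The devices of
merging two vertices, removing a singlet, and adding implied
constraints come from the work of Bravyi~\cite{Br} and of Ji, Wei and
Zeng~\cite{JWZ} on that space. We carry them over to all degrees and to
nonreduced schemes. The link between diagonalizability of one matrix
and reducedness of its eigenscheme is from~\cite{AEKP}. Conca, De Negri
and Gorla characterized the multidegrees that force radicality for all
coefficients~\cite{CDG}, which covers forests with one form per edge.
Finally, square-free initial ideals imply $F$-injectivity \cite{GM,KV}.
This covers binomial edge ideals and, through the Gröbner basis
of~\cite{HMSW}, the ideal $\cI_G$ in odd characteristic. Our argument
needs no Gröbner basis of~$I$.

\subsection*{Conventions and notation}
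The ring $R$ is $\ZZ^n$-graded by $\deg x_i=\deg y_i=e_i$, and a
\emph{form} is an element homogeneous for this grading. The
\emph{support} of a degree $a$, or of a form of that degree, is
$\supp a=\{i:a_i>0\}$. A degree is \emph{positive} if every vertex is
in its support. A bilinear form that is not a product is
\emph{nondegenerate}. Coordinate changes act on each $V_i$ separately.
Let $\mm_S=\ideal{x_i,y_i:i\in S}$ and $\mm=\mm_{[n]}$.

For $T\subseteq[n]$ let $R_T=\kk[x_i,y_i:i\in T]$ and
$\PP_T=(\PP^1)^T$. The ideal $I_T=I\cap R_T$ is generated by the
generators of $I$ that lie in~$R_T$, and it defines a closed subscheme
$X_T\subseteq\PP_T$. We use the same notation for other homogeneous
ideals. Vanishing and unions are meant scheme-theoretically. For a
closed subscheme $Y\subseteq\PP_T$, let $Q(Y)\subseteq R$ be generated
by $\mm_{[n]\setminus T}$ and the forms in $R_T$ that vanish on~$Y$.
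The radicality criteria apply over any perfect field after extension of
scalars, and hence over any field if the generators are defined over
the prime field.

\section{Saturation}\label{s:saturation}

The first lemma contracts a tree of determinants to one vertex. In view
of Section~\ref{s:rows}, it allows any number of indeterminates.

\begin{lemma}\label{l:contract}
Let $V_1,\dots,V_r$ be copies of a vector space $V$, and let
$\mu\colon\bigotimes_i\Sym V_i\to\Sym V$ forget the indices. In each
positive degree $a$, the kernel of $\mu$ agrees with the ideal
generated by the $u_iw_j-w_iu_j$, where $u,w\in V$ and $ij$ runs over
the edges of a fixed tree on~$[r]$. If $f$ is a form with
$\deg f\le a$, then $\mu$ maps $\ideal{f}_a$ onto
$\ideal{\mu f}_{|a|}$. Both statements persist when further
indeterminates are adjoined.
\end{lemma}
\begin{proof}
We may assume $r\ge2$. A monomial of degree $a$ fills $a_i$ slots at
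each vertex $i$ with basis vectors of~$V$. The generators exchange the
contents of two slots at adjacent vertices. Every vertex has a slot, so
these transpositions generate all permutations of the slots. Thus
monomials with the same image are congruent. The second statement holds
because $\mu$ is surjective in degree $a-\deg f$.
\end{proof}

Contraction creates quadrics at a single vertex, so the induction needs
a larger class of ideals.

\begin{defn}
A \emph{system} is a family of subspaces $W_i\subseteq V_i$,
$W_{ii}\subseteq V_iV_i$, and $W_{ij}\subseteq V_iV_j$ for $i\ne j$. A
positive degree $b$ is \emph{admissible} for the system if
\begin{enumerate}
\item[(A1)] $W_{ii}=0$ whenever $b_i=1$,
\item[(A2)] $W_{ii}$ is not spanned by two coprime quadrics whenever
$b_i=2$,
\item[(A3)] $ij$ is not a singlet whenever $b_i=b_j=1$.
\end{enumerate}
\end{defn}

\begin{prop}\label{p:saturated}
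Let $K$ be the ideal generated by a system, $X\subseteq\PP_{[n]}$ its
scheme, and $b$ an admissible degree. Every $f\in R_b$ that vanishes on
$X$ lies in~$K$.
\end{prop}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. For fixed $n$ we
use descending induction on the sum of the dimensions of the spaces in
the system. Hence we are done if we can \emph{enlarge} the system, that
is, add a generator so that $K_b$ is unchanged and $b$ remains
admissible. In each of the following cases we assume that no earlier
case applies.

\emph{Case 1: some $W_i\ne0$.} Say $x_i\in W_i$. If $W_i=V_i$ or
$W_{ii}\not\subseteq x_iV_i$, then $K_b=R_b$, using (A1). Otherwise
substitute $(x_i,y_i)=(0,1)$. This gives a system on the other
vertices, in which $W_{ij}$ contributes linear forms to~$W_j$. The
restriction of $b$ is admissible for it. By induction its ideal $K'$
contains $f(0,1)$. Now $y_iK'\subseteq K$, and
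$f\equiv y_i^{b_i}f(0,1)$ modulo~$x_i$.

\emph{Case 2: some $W_{ij}$ with $i\ne j$ contains a nondegenerate
form.} Choose coordinates in which this form is $x_iy_j-x_jy_i$. Let
$\mu$ merge $i$ and $j$ into a vertex $o$, and put $b_o=b_i+b_j$. The
images of the generators form a system whose scheme is isomorphic
to~$X$. By (A1) all generators have degree at most $b$, so
Lemma~\ref{l:contract} shows that $f\in K$ if and only if
$\mu f\in\mu K$.

To apply induction it remains to check (A2) at~$o$. If $b_o=2$, then
$W_{oo}=\mu(W_{ij})$. Suppose that this space is spanned by two coprime
quadrics. Then $W_{ij}$ is a hyperplane in $V_iV_j$ with no common zero
on $\PP^1\times\PP^1$. A pairing of rank one is evaluation at a point,
so $ij$ is a singlet. This contradicts (A3).

From now on each $W_{ij}$ consists of products. If $\dim W_{ij}\ge2$,
it therefore equals $\ell V_j$ for some $\ell\in V_i$, after possibly
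exchanging $i$ and~$j$.

\emph{Case 3: some $W_{ij}$ or $W_{ii}$ has dimension at least two.} If
it is $\ell V_j$ or $\ell V_i$ with $\ell\in V_i$, enlarge the system
by~$\ell$. This is possible since $b_j\ge1$, respectively $b_i\ge2$.
Otherwise $W_{ii}=V_iV_i$, or $W_{ii}$ is spanned by two coprime
quadrics and $b_i\ge3$. Either way $K_b=R_b$.

\emph{Case 4: some $W_{ii}=\kk q\ne0$.} Put $d=b_i\ge2$. The other
generators involving $i$ are products $\ell\ell'$ with $\ell\in V_i$.
If some $\ell$ does not divide $q$, then $\ideal{\ell,q}$ contains
$V_iV_i$, and we enlarge the system by~$\ell'$. So assume that every
$\ell$ divides~$q$. In suitable coordinates $q=x_iy_i$ or $q=x_i^2$.
Accordingly, put
\[
(u_1,u_2)=(x_i^d,\,y_i^d)\qquad\text{or}\qquad
(u_1,u_2)=(y_i^d,\,x_iy_i^{d-1}).
\]
Modulo $q$ we have $f=u_1f_1+u_2f_2$ with $f_s\in R_{[n]\setminus i}$.
Let $K_s\subseteq R_{[n]\setminus i}$ be generated by the generators
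not involving $i$, and by those $\ell'$ whose partner $\ell$
divides~$u_s$. Then $u_sK_s\subseteq K$. Let $X_s$ be the scheme
of~$K_s$.

If $q=x_iy_i$, then $X$ is the disjoint union of $(1:0)\times X_1$ and
$(0:1)\times X_2$. If $q=x_i^2$, then
$\mathcal O_X=\mathcal O_{X_1}\oplus(x_i/y_i)\mathcal O_{X_2}$. In both
situations $f_s$ vanishes on $X_s$. By induction $f_s\in K_s$, and so
$f\in K$.

\emph{Case 5: the generators are bilinear products $f_{ij}$, at most
one for each pair.} In general coordinates we can write
$f_{ij}=\ell_{ij}\ell_{ji}$ with $\ell_{ij}=x_i+c_{ij}y_i$. Two
generators that share a vertex satisfy
\begin{equation}\label{eq:spair}
\ell_{ki}f_{ij}-\ell_{ji}f_{ik}=(c_{ij}-c_{ik})\,y_i\ell_{ji}\ell_{ki}.
\end{equation}
If $c_{ij}\ne c_{ik}$, then $V_i\ell_{ji}\ell_{ki}\subseteq K$. If in
addition $\ell_{ji}\ell_{ki}\notin W_{jk}$, enlarge the system by this
product. No singlet arises, because the new $W_{jk}$ has dimension at
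most two.

We may thus assume that $\ell_{ji}\ell_{ki}=f_{jk}$ whenever
$c_{ij}\ne c_{ik}$. Take a monomial order with $x_i\succ y_i$ for
all~$i$. Equation~\eqref{eq:spair} expresses the s-polynomial
$x_kf_{ij}-x_jf_{ik}$ as a linear combination of $y_kf_{ij}$,
$y_jf_{ik}$ and possibly $y_if_{jk}$. Their leading monomials are
smaller than $x_ix_jx_k$. By Buchberger's criterion the $f_{ij}$ form a
Gröbner basis. Its leading monomials $x_ix_j$ are square-free, so $K$
is radical. Since $b$ is positive, $f$ vanishes on the whole affine
zero set of $K$, and therefore $f\in K$.
\end{proof}

\begin{cor}\label{c:saturated}
Let $K$ be generated by a system of linear and bilinear forms, and let
$T$ contain no singlet. A form with support $T$ lies in $K$ if and only
if it vanishes on~$X_T$.
\end{cor}
\begin{proof}
Every positive degree is admissible for the system restricted to~$T$.
\end{proof}

\section{Boxes}\label{s:boxes}

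We now break the schemes $X_T$ into simple pieces.

\begin{defn}
A \emph{diagonal} in $\PP_C$ is the image of a morphism $\PP^1\to\PP_C$
whose components are isomorphisms. A \emph{box} in $\PP_T$ is a product
$Z=\prod_CZ_C$ over the parts of a partition of $T$, where each $Z_C$
is a diagonal, a reduced point, or a double point on a diagonal.
\end{defn}

\begin{lemma}\label{l:irreducible}
Let $Z$ be a box. In suitable coordinates, $Q(Z)$ is the sum of
$\mm_{[n]\setminus T}$ and, for each part $C$, one of the ideals
\[
\ideal{x_iy_j-x_jy_i},\qquad \ideal{x_i},\qquad
\ideal{x_iy_j-x_jy_i,\ x_ix_j}\qquad(i,j\in C).
\]
The ideal $Q(Z)$ is primary and irreducible.
\end{lemma}
\begin{proof}
Choose coordinates in which the diagonals are the ordinary ones and the
points lie at $(0:1)$. Let $D$ be the quotient of $\kk[s_i,t_C]$ by
$t_C$ for each reduced point and by $t_C^2$ for each double point. Then
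$Q(Z)\cap R_T$ is the kernel of the map $R_T\to D$ given by
$x_i\mapsto s_it_C$ and $y_i\mapsto s_i$ for $i\in C$. Comparing images
of monomials gives the generators.

All zerodivisors of $D$ are nilpotent, so $Q(Z)$ is primary. The
embedding $R/Q(Z)\to D$ becomes an isomorphism when the $y_i$, $i\in T$,
are inverted. Hence the localization of $R/Q(Z)$ at its minimal prime
has the form $L[t_1,\dots,t_r]/\ideal{t_1^2,\dots,t_r^2}$ for a
field~$L$. Its socle is one-dimensional, so $Q(Z)$ is irreducible.
\end{proof}

Fix a system of linear and bilinear forms. A set $C$ of vertices is
\emph{rigid} if it is connected by edges $ij$ for which $W_{ij}$
contains a nondegenerate form. Such forms along a spanning tree cut out
a diagonal $\Delta_C\cong\PP^1$. Inside $\Delta_C$, the scheme $X_C$ is
defined by the greatest common divisor $q_C$ of the restricted
generators. This binary form is zero or has degree at most two.

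The \emph{clusters} of $T$ are its maximal rigid subsets. Generators
joining different clusters are products. Therefore $X_T$ is defined in
the product $\prod_C\Delta_C$ over the clusters by equations
\begin{equation}\label{eq:equations}
q_C=0\qquad\text{and}\qquad\ell\ell'=0,
\end{equation}
where $\ell$ and $\ell'$ are linear forms on different factors. A box
$\prod_CZ_C$ is \emph{marked} if each $Z_C$ is one of the following:
the diagonal $\Delta_C$, a reduced zero of a linear factor of a nonzero
equation in~\eqref{eq:equations}, or $X_C$ if this is a double point.
There are finitely many marked boxes. Let $\cB_T$ be the set of maximal
ones among those contained in~$X_T$.

\begin{prop}\label{p:boxes}
The scheme $X_T$ is the union of the boxes in~$\cB_T$. In particular,
it is reduced if there is no cluster $C$ for which $X_C$ is a double
point.
\end{prop}
\begin{proof}
Let $z\in X_T$ be a closed point, and let $t_C$ be an affine coordinate
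on $\Delta_C$ centered at~$z$. Near $z$, each nonzero equation
in~\eqref{eq:equations} is a unit times $t_C$, $t_C^2$, or $t_Ct_{C'}$.
For a monomial ideal $J$ and distinct indeterminates $t,t'$ we have
$J+\ideal{tt'}=(J+\ideal t)\cap(J+\ideal{t'})$. Repeated use of this
identity writes the germ of $X_T$ at $z$ as a union of germs of marked
boxes. A box is irreducible and has no embedded points, so an equation
that vanishes on its germ vanishes on all of it. These boxes are
therefore contained in~$X_T$.
\end{proof}

\begin{prop}\label{p:reduced}
For a bilinear edge ideal, all $X_T$ are reduced if and only if there
is no tangent edge and no parabolic cycle.
\end{prop}
\begin{proof}
For a $2\times2$ matrix $M$, the quadric $\det(v,Mv)$ is a nonzero
square exactly when $M$ is not diagonalizable. Consider an induced
cycle $C$ with the first two properties in
Definition~\ref{d:obstructions}, and put $v=v_{i_1}$. Its last $r-1$
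forms cut out the diagonal $v_{i_k}=\Omega B_k\cdots\Omega B_rv$,
$2\le k\le r$. The first form restricts to $-\det(v,Mv)$. So $X_C$ is a
double point if and only if $C$ is parabolic.

Next suppose that $W_{ij}$ contains a nondegenerate form, as it does
for a tangent edge. We may take this form to be $\delta=\det(v_i,v_j)$.
It spans the kernel of restriction to the diagonal. Hence $X_{\{i,j\}}$
is a double point if and only if $W_{ij}$ is spanned by $\delta$ and
$\det(v_i,Mv_j)$ for a nondiagonalizable~$M$. The products in the
pencil of a nonscalar $M$ correspond to its eigenvalues. So this
happens exactly when $ij$ is tangent.

It remains to find one of the two configurations when some $X_T$ is not
reduced. By Proposition~\ref{p:boxes} there is a rigid set $C$ such
that $X_C$ is a double point. Choose $C$ minimal. If $|C|=2$, it is a
tangent edge, so assume $|C|\ge3$. For a rigid $C'\subsetneq C$, the
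scheme $X_{C'}$ contains the projection of $X_C$, which is a double
point. Minimality forces $q_{C'}=0$, so $X_{C'}$ is a diagonal.

Choose coordinates in which $\Delta_C$ is the ordinary diagonal. Some
form $g$ on an edge $e\subseteq C$ does not vanish on~$\Delta_C$. The
path in the spanning tree between the ends of $e$ is rigid, and its
scheme is not a diagonal. So this path covers $C$. Number it
$1,\dots,r$, so that $e=\{1,r\}$.

Let $ij\ne e$ be an edge in $C$ with $i<j$. The set $\{i,\dots,j\}$ is
rigid and proper, so $W_{ij}$ vanishes on the ordinary diagonal. Thus
$W_{ij}=\kk\det(v_i,v_j)$. If $j>i+1$, then $\{1,\dots,i,j,\dots,r\}$
is a proper rigid set on whose diagonal $g$ does not vanish, which is
impossible. Hence $C$ is an induced cycle. For the same reason
$\det(v_1,v_r)\notin W_e$. So $W_e$ restricts injectively into
$\kk q_C$ and has dimension one. By the first paragraph, $C$ is
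parabolic.
\end{proof}

\section{Minimal primes and primary decomposition}

Singlets contribute components of their own. In suitable coordinates, a
singlet has $W_{ij}$ spanned by
\begin{equation}\label{eq:singlet}
x_ix_j,\qquad y_iy_j,\qquad x_iy_j-x_jy_i.
\end{equation}
Apply Lemma~\ref{l:contract} and note that
$\kk[x,y]/\ideal{x^2,y^2}$ vanishes in degrees above two. This shows
that the only positive degree in which $R_{\{i,j\}}/\ideal{W_{ij}}$ is
nonzero is $(1,1)$, where it is spanned by~$x_iy_j$. Put
$E_{ij}=\ideal{W_{ij},V_iV_i,V_jV_j}$. The algebra $R_{\{i,j\}}/E_{ij}$
is Artinian, with socle spanned by~$x_iy_j$.

Let $K$ be generated by a system of linear and bilinear forms. For a
singlet $ij$, restrict the system to $[n]\setminus\{i,j\}$. Then add to
each $W_k$ the coefficients of $x_i,y_i$ in the forms of $W_{ik}$, and
the coefficients of $x_j,y_j$ in the forms of~$W_{jk}$. Let $K^{ij}$ be
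the resulting ideal.

\begin{thm}\label{t:decomposition}
With $ij$ running over the singlets for which $W_i=W_j=0$,
\begin{equation}\label{eq:decomposition}
K=\bigcap_{T\subseteq[n]}\ \bigcap_{Z\in\cB_T}Q(Z)\ \cap\
\bigcap_{ij}\,(E_{ij}+K^{ij}).
\end{equation}
Applying this formula recursively to the $K^{ij}$ writes $K$ as a
finite intersection of irreducible primary ideals
$E_{i_1j_1}+\dots+E_{i_rj_r}+Q(Z)$, whose summands use disjoint sets of
vertices.
\end{thm}
\begin{proof}
Each intersectand contains~$K$. Let $f$ be a form in the intersection,
with degree $a$ and support~$T$. If $T$ contains no singlet, then
$f\in K$ by Proposition~\ref{p:boxes} and Corollary~\ref{c:saturated}.

Now let $T$ contain a singlet $ij$, written as in~\eqref{eq:singlet}.
If $a_i+a_j\ge3$, or if $W_i$ or $W_j$ is nonzero, then $K_a=R_a$.
Otherwise $f\equiv x_iy_jf'$ modulo $W_{ij}$, where $f'$ involves
neither $i$ nor~$j$. From $f\in E_{ij}+K^{ij}$ we get $f'\in K^{ij}$.
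If $x_i\ell+y_i\ell'\in W_{ik}$, then multiplication by $y_j$ and by
$x_j$ shows that $x_iy_j\ell$ and $x_iy_j\ell'$ lie in~$K$. The same
applies to~$W_{jk}$. Hence $x_iy_jK^{ij}\subseteq K$, and $f\in K$.

Adding $E_{ij}$ commutes with intersections of ideals in the other
indeterminates, which justifies the recursion. The proof of
Lemma~\ref{l:irreducible} still applies after tensoring with local
Artinian $\kk$-algebras with one-dimensional socle. So the resulting
ideals are primary and irreducible.
\end{proof}

A single rank condition takes the place of the disconnector and
sign-split conditions of \cite[Theorem~4.15]{KSW}.

\begin{thm}\label{t:minimal}
The minimal primes of a bilinear edge ideal are the ideals $Q(Z)$,
where $Z$ is an irreducible component of some $(X_T)_{\mathrm{red}}$
with the following property. For every $u\notin T$ there is $z\in Z$
such that the linear forms $g(z_i,v_u)$, for $i\in T$ and
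$g\in W_{iu}$, span~$V_u$. Each such $Z$ is a reduced box.
\end{thm}
\begin{proof}
The components are reduced boxes by Proposition~\ref{p:boxes}. Sort the
points of the affine zero set of $I$ by the set $T=\{i:v_i\ne0\}$. This
shows that the minimal primes are the minimal members of the family of
all $Q(Z)$, for components $Z$ of the $(X_T)_{\mathrm{red}}$.

For a component $Z'$ of $(X_{T'})_{\mathrm{red}}$, we have
$Q(Z')\subsetneq Q(Z)$ exactly when $T'\supsetneq T$ and $Z$ lies in
the projection of~$Z'$. Such a $Z'$ exists if and only if $Z$ lies in
the projection of $X_{T\cup u}$ for some $u\notin T$. Finally, a point
$z\in X_T$ lies in that projection exactly when the forms $g(z_i,v_u)$
do not span~$V_u$.
\end{proof}

Suppose now that each edge carries one nondegenerate form. An edge $ui$
then defines an isomorphism $g_{ui}\colon\PP_{\{i\}}\to\PP_{\{u\}}$.
The clusters of $T$ are the connected components of the induced graph
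$G[T]$, and $X_T=\prod_CX_C$. So $\cB_T$ is the set of connected
components of~$X_T$. Call $Z\in\cB_T$ \emph{blocked} if every
$u\notin T$ has neighbors $i,j\in T$ for which the two morphisms of
schemes $g_{ui}\circ\pr_i$ and $g_{uj}\circ\pr_j$ from $Z$ to
$\PP_{\{u\}}$ differ.

\begin{thm}\label{t:blocked}
If each $W_{ij}$ is spanned by one nondegenerate form, then the ideals
$Q(Z)$ of the blocked boxes form a minimal primary decomposition
of~$I$.
\end{thm}
\begin{proof}
There are no singlets, so only boxes occur in~\eqref{eq:decomposition}.
If $Z\in\cB_T$ fails the condition at $u$, then the inclusion
$Z\to X_T$ lifts to $X_{T\cup u}$. Hence $Q(Z)$ contains
$\bigcap_{Z'\in\cB_{T\cup u}}Q(Z')$. By descending induction on $|T|$,
every $Q(Z)$ contains the intersection over the blocked boxes. So this
intersection is~$I$. The radicals are distinct, because they determine
$T$ and $Z_{\mathrm{red}}$.

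Let $Z\in\cB_T$ be blocked. For $u\notin T$ choose $i,j$ as in the
definition, and put $h_u=\det(g_{ui}v_i,g_{uj}v_j)$. This form does not
lie in $Q(Z)$, but it vanishes on $X_{T'}$ whenever
$T'\supseteq T\cup u$. Since $Q(Z)$ is irreducible, there is a form
$f\notin Q(Z)$ that lies in every $Q(Z)+\ideal{h_u}$. Necessarily
$f\in R_T$. Choose a form $h\notin\sqrt{Q(Z)}$ with support $T$ that
vanishes on the other connected components of~$X_T$. Then
$fh\notin Q(Z)$.

We claim that $fh\in Q(Z')$ for every other box $Z'\in\cB_{T'}$. If
$T\not\subseteq T'$ or $T=T'$, then already $h\in Q(Z')$. Otherwise
pick $u\in T'\setminus T$. On $X_T$ the form $fh$ agrees with a
multiple of $h_u$, so it vanishes on~$X_{T'}$. Thus $Q(Z)$ cannot be
omitted.
\end{proof}

We return to $\cI_G$ and the notation of~\cite{KSW}. Let $G_S$ be the
graph obtained by deleting $S$, and let $\cJ_{G_S}$ be the saturation
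of $\cI_{G_S}$ at the product of all indeterminates. The set $S$ is a
\emph{disconnector} if each $u\in S$ has neighbors in two components of
$G_S$, or on both sides of one bipartite component. This is a
restatement of \cite[Definition~4.5]{KSW}.

\begin{cor}\label{c:two}
Over any field of characteristic two,
\[
\cI_G=\bigcap_{S\text{ a disconnector}}(\mm_S+\cJ_{G_S})
\]
is a minimal primary decomposition.
\end{cor}
\begin{proof}
By faithful flatness we may assume that the field is algebraically
closed. Let $T=[n]\setminus S$. Every $g_{ui}$ is the map $\sigma$ that
swaps the two coordinates. For a component $C$ of $G_S$, we have
$q_C=0$ if $C$ is bipartite and $q_C=(x+y)^2$ otherwise. So $X_T$ is a
single box. The ideal $Q(X_T)\cap R_T$ is the saturation of $\cI_{G_S}$
at $\prod_{i\in T}\mm_{\{i\}}$. It is primary and its radical contains
no indeterminate, so it equals~$\cJ_{G_S}$.

Neighbors of $u$ in different components give different morphisms,
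since each morphism embeds its own factor and no factor is a reduced
point. Neighbors in the same component give morphisms that agree or
differ by~$\sigma$. The map $\sigma$ is the identity on the double
point, but not on~$\PP^1$. Hence $X_T$ is blocked exactly when $S$ is a
disconnector.
\end{proof}

\begin{example}\label{e:correction}
Theorem~5.9 of \cite{KSW} asserts that the so-called effective
disconnectors suffice in Corollary~\ref{c:two}. This fails for the
graph in \cite[Figure~3]{KSW}. That graph consists of three disjoint
triangles and a set $S_0$ of three further vertices, one joining each
pair of triangles. The disconnector $S_0$ is not effective.

For each triangle $\{a,b,c\}$ take the form $(x_a+y_a)y_by_c$, and let
$f$ be the product of the three. In characteristic two, $f$ does not
vanish on the product of the three double points, so $f\notin\cI_G$. If
$S$ meets a triangle, then $f\in\mm_S$. If $S\subsetneq S_0$, then two
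triangles lie in one non-bipartite component of $G_S$, and $f$ is a
multiple of
\[
(x_a+y_a)(x_{a'}+y_{a'})
=(x_ax_{a'}-y_ay_{a'})+(x_ay_{a'}-x_{a'}y_a)\in\cJ_{G_S}.
\]
So $f\in\mm_S+\cJ_{G_S}$ for every $S\ne S_0$. The step that fails is
\cite[Lemma~5.6]{KSW}, which transfers an intersection from
characteristic zero. The results of that paper on radicality and
minimal primes are unaffected.
\end{example}

\section{Radicality and singularities}

Suppose first that $\charac(\kk)=p>0$. The $p$-th power map acts on
every quotient $N=J'/J$ of homogeneous ideals, and hence on the local
cohomology modules $H^i_\mm(N)$. A module with a Frobenius action is
\emph{anti-nilpotent} if Frobenius is injective on its quotient by
every Frobenius stable submodule~\cite{EH}. Call $N$ \emph{good} if all
$H^i_\mm(N)$ are anti-nilpotent. A ring is \emph{$F$-injective} if
Frobenius is injective on the local cohomology of each of its local
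rings. We use two published results.
\begin{itemize}
\item The local cohomology modules of an $F$-split local ring are
anti-nilpotent \cite[Theorem~3.7]{Ma}.
\item A reduced scheme of finite type over a field of characteristic
zero is Du Bois if it has dense $F$-injective type
\cite[Theorem~6.1]{Sch}. The hypothesis means that a model over a
finitely generated $\ZZ$-algebra has $F$-injective fibers over a dense
set of closed points.
\end{itemize}

\begin{lemma}\label{l:twoofthree}
If two terms of a short exact sequence compatible with Frobenius are
good, then so is the third.
\end{lemma}
\begin{proof}
Anti-nilpotence passes to stable submodules and to quotients. It also
passes to extensions: for stable submodules $H',U\subseteq H$, the
module $H/U$ is an extension of $H/(U+H')$ by $H'/(U\cap H')$. Now
apply the long exact sequence of local cohomology.
\end{proof}

Let $A$ be a $\ZZ^n$-graded quotient of~$R$. Its forms with support of
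size at least $d$ span an ideal. The successive quotients of these
ideals are direct sums of the modules
\[
A^T=\bigoplus_{\supp a=T}A_a,
\]
where $A^T$ is regarded as an ideal of $A/\mm_{[n]\setminus T}A$. We
call this the \emph{support filtration}. For $Y\subseteq\PP_T$ put
$N(Y)=(R/Q(Y))^T$.

A \emph{flat} is a product $\prod_CZ_C$ over a partition of $T$, where
$Z_C$ is the image of a projective space under a morphism to $\PP_C$
whose components are linear embeddings. Reduced boxes are flats. This
definition and the next lemma apply to any number of indeterminates per
vertex.

\begin{lemma}\label{l:flat}
If $Z$ is a flat, then $N(Z)$ is good.
\end{lemma}
\begin{proof}
The ring $R/Q(Z)$ is a tensor product of Segre products of polynomial
rings. It is thus a direct summand of a polynomial ring, hence
$F$-split, hence good. The factors of its support filtration are $N(Z)$
and the modules $N(Z')$ for the projections $Z'$ of $Z$ to proper
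subsets of~$T$. These projections are flats. Induction on $|T|$ and
Lemma~\ref{l:twoofthree} finish the proof.
\end{proof}

We now allow any characteristic and prove the main theorem.

\begin{thm}\label{t:radical}
For a bilinear edge ideal $I$, the following are equivalent.
\begin{enumerate}
\item[(a)] $I$ is radical.
\item[(b)] There is no singlet, no tangent edge, and no parabolic
cycle.
\item[(c)] $R/I$ is $F$-injective if $\charac(\kk)>0$, and Du Bois if
$\charac(\kk)=0$.
\end{enumerate}
In positive characteristic, these conditions imply that all
$H^i_\mm(R/I)$ are anti-nilpotent.
\end{thm}
\begin{proof}
Assume (a). Then every $I_T$ is radical, so every $X_T$ is reduced.
Proposition~\ref{p:reduced} excludes tangent edges and parabolic
cycles. A singlet \eqref{eq:singlet} would give $x_iy_j\notin I$ and
$(x_iy_j)^2\in I$. This proves (b).

Assume (b). A form in $\sqrt I$ with support $T$ vanishes on $X_T$,
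because $X_T$ is reduced. It lies in $I$ by
Corollary~\ref{c:saturated}. Since $\sqrt I$ is homogeneous, (a)
follows. Condition (c) also implies (a), as $F$-injective rings and
Du Bois rings are reduced.

Now assume (b) and $\charac(\kk)>0$. We show that $A=R/I$ is good. By
the support filtration it suffices to treat one~$A^T$. Let $L$ be any
set of linear forms in $R_T$, and let $Y\subseteq\PP_T$ be defined by
$I_T+\ideal L$. Adding $L$ to the system preserves the clusters. Each
$q_C$ is either unchanged or replaced by a nonzero form of degree at
most one. So $Y$ is reduced by Proposition~\ref{p:boxes}, and
Corollary~\ref{c:saturated} gives
\begin{equation}\label{eq:N}
N(Y)=\bigl(R/(I+\ideal L)\bigr)^T.
\end{equation}
We prove by Noetherian induction on $Y$ that all these modules are
good. The case $L=\emptyset$ is the one required. If $Y$ is empty, then
$N(Y)=0$, so assume that $Y$ is not empty.

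Suppose that a product $\ell\ell'$ of linear forms vanishes on $Y$, but
neither factor does. Let $Y_1$, $Y_2$, $Y_{12}$ be obtained by adding
$\ell$, $\ell'$, and both to~$L$. These are proper subschemes of $Y$,
and $Y=Y_1\cup Y_2$ because $Y$ is reduced. The sequence
\[
0\to N(Y)\to N(Y_1)\oplus N(Y_2)\to N(Y_{12})\to0
\]
is therefore exact on the left. It is exact at the other two places
by~\eqref{eq:N}. So $N(Y)$ is good by Lemma~\ref{l:twoofthree}.

If there is no such product, then each nonzero equation
\eqref{eq:equations} of $Y$ has a linear factor that vanishes on~$Y$.
Thus $Y$ is defined in $\prod_C\Delta_C$ by linear forms. It is a
reduced box, and Lemma~\ref{l:flat} applies.

Hence $A$ is good. In particular Frobenius is injective on all
$H^i_\mm(A)$. By local duality, $F$-injectivity at a prime means that
the maps
$\operatorname{Ext}^i_R(F_*A,R)\to\operatorname{Ext}^i_R(A,R)$ are
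surjective there. Their cokernels are graded and vanish at $\mm$, so
they vanish. This proves (c) in positive characteristic.

Finally assume (a) and $\charac(\kk)=0$. Choose a model of $R/I$ over a
finitely generated $\ZZ$-subalgebra of $\kk$ that contains the
coefficients of the generators. The generic fiber is geometrically
reduced. Hence so are the fibers over a dense open set
\cite[9.7.7]{EGA}. These fibers are again defined by bilinear forms.
Those over closed points become $F$-injective over the algebraic
closure of the residue field. They are therefore $F$-injective
themselves, since local cohomology at $\mm$ commutes with field
extension. So $R/I$ has dense $F$-injective type and is Du Bois.
\end{proof}

The theorem extends to all quadratic forms for our grading. The graph
and its parabolic cycles are then those of the bilinear generators.

\begin{thm}\label{t:quadrics}
Let $I\subseteq R$ be generated by arbitrary $\ZZ^n$-homogeneous
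quadrics. Then Theorem~\ref{t:radical} holds with \textup{(b)} replaced
by the following condition: $I_T$ is radical whenever $|T|\le2$, and
there is no parabolic cycle.
\end{thm}
\begin{proof}
Each of the three conditions implies that $I_T$ is radical for
$|T|\le2$, so assume this. Call $i$ a loop if $W_{ii}\ne0$. Since
$I_{\{i\}}$ is radical and contains no linear form, a loop has
$W_{ii}=\kk x_iy_i$ in suitable coordinates. If
$x_i\ell+y_i\ell'\in W_{ij}$, then $(x_i\ell)^2\in I_{\{i,j\}}$. So
$x_i\ell$ and $y_i\ell'$ lie in~$W_{ij}$. In particular $W_{ij}$ is
spanned by products, and by monomials if $j$ is a loop too. A parabolic
cycle therefore contains no loop, and so it prevents radicality by
Theorem~\ref{t:radical}.

Suppose that there is no parabolic cycle. Split each loop $i$ into two
vertices, one carrying $x_i$ and the other $y_i$, and give each of them
a new second indeterminate. In the larger ring, $I$ generates a
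bilinear edge ideal. At a new vertex all generators are multiples of
one indeterminate. Thus no singlet, tangent edge or parabolic cycle
meets a new vertex. There are none elsewhere by assumption. So
Theorem~\ref{t:radical} applies to a polynomial ring over $A=R/I$, and
$A$ is reduced.

Anti-nilpotence descends from $A[t]$ to $A$, because
$H^{i+1}_{\mm+\ideal t}(A[t])=\bigoplus_{k>0}H^i_\mm(A)\,t^{-k}$ and
Frobenius acts by $F(ht^{-k})=F(h)t^{-pk}$. Condition (c) follows as in
the last two paragraphs of the previous proof.
\end{proof}

\begin{example}\label{e:sharp}
One cannot replace $F$-injective by $F$-pure. The parity binomial edge
ideal of a hexagon is its binomial edge ideal in other coordinates
\cite[Remark~1.2]{KSW}. The quotient ring is not $F$-pure in any
characteristic, by a theorem of LaClair and
McCullough~\cite[Theorem~B]{LM}.

With three indeterminates per vertex, (a) no longer implies (c). Let
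\[
I=\ideal{x_1z_2-z_1x_2,\quad z_1y_2-y_1z_2-x_1x_2,\quad y_1y_2}.
\]
Its zero set in $\PP^2\times\PP^2$ consists of the two curves
\[
\bigl((s:0:t),(st:s^2:t^2)\bigr)\quad\text{and}\quad
\bigl((st:-s^2:t^2),(s:0:t)\bigr).
\]
The affine zero set consists of the cones over these curves and the
spaces $v_1=0$ and $v_2=0$. All four have dimension three, so $I$ is a
complete intersection. For general $v_2$ the generators are independent
linear forms in $v_1$, and vice versa. So the scheme is generically
reduced along the two linear spaces. The chart $z_1=z_2=1$ meets both
curves and is the reduced tacnode $y_1(y_1+x_1^2)=0$. Hence $I$ is
radical, but its quotient ring is not seminormal. It is thus neither
$F$-injective nor Du Bois, since both properties imply
seminormality~\cite{Sch}.
\end{example}

\section{More indeterminates}\label{s:rows}

A nondegenerate bilinear form in two pairs of indeterminates says that
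$v_i$ is parallel to $gv_j$ for an invertible matrix~$g$. For equations
of this kind, the main theorem holds in every dimension. Let $v_i$ now
be a column of $m$ indeterminates, and put $\PP_T=(\PP^{m-1})^T$. Give
each edge $ij$ of a simple graph $G$ a matrix
$g_{ij}=g_{ji}^{-1}\in\mathrm{GL}_m(\kk)$. The monodromy of a cycle
$i_1,\dots,i_r$ is $g_{i_1i_2}g_{i_2i_3}\cdots g_{i_ri_1}$.

\begin{thm}\label{t:rows}
Let $I$ be generated by the $2$-minors of the $m\times2$ matrices
$(v_i,g_{ij}v_j)$, for all edges~$ij$. Then Theorem~\ref{t:radical}
holds with \textup{(b)} replaced by the following condition: every
induced cycle has diagonalizable monodromy.
\end{thm}
\begin{proof}
Let $G[C]$ be connected. Change coordinates so that the edges of a
spanning tree carry the identity. This only conjugates the monodromies.
Let $v$ be one column of indeterminates, $V$ their span, and
$S=\Sym V$. Let $K\subseteq S$ be generated by the $2$-minors of
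$(v,gv)$, for the matrices $g$ on the edges of~$G[C]$. Then $X_C$ is
isomorphic to the projective scheme of $K$. By Lemma~\ref{l:contract},
\begin{equation}\label{eq:rows}
(R/I)_a\cong(S/K)_{|a|}\qquad\text{whenever }\supp a=C.
\end{equation}

Suppose that $C$ is an induced cycle whose monodromy $M$ is not
diagonalizable. The reduction of $X_C$ is the disjoint union of the
projectivized eigenspaces of~$M$. Choose $z\ne0$ and $w$ with
$Mz=\lambda z$ and $Mw=\lambda w+z$. Then $z+\varepsilon w$ is a point
of $X_C$ over $\kk[\varepsilon]/\ideal{\varepsilon^2}$ that does not
lie in the reduction (compare~\cite{AEKP}). So $I$ is not radical.

Conversely, assume that all induced cycles have diagonalizable
monodromy, and let $G[C]$ be connected. The group $\Gamma$ generated by
the edge matrices is generated by monodromies of cycles. The monodromy
of a cycle with a chord is a product of $\Gamma$-conjugates of
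monodromies of two shorter cycles. So $\Gamma$ is generated by
diagonalizable matrices. Let these act on $V$ by substitution, and let
$B\subseteq\operatorname{End}(V)$ be the algebra spanned by~$\Gamma$.

The minors of $(v,gv)$ span the same space as the forms $(gu)w-u(gw)$
with $u,w\in V$. Consider the space of all $b\in B$ such that
$(bu)wz\equiv u(bw)z$ modulo $K$ for all $u,w,z\in V$. It contains the
identity and the edge matrices. If it contains $g$ and $h$, then
\begin{align*}
(ghu)wz&\equiv(hu)w(gz)\equiv u(hw)(gz)\equiv u(ghw)z,\\
(ghu)wz&\equiv(hu)(gw)z\equiv u(hgw)z.
\end{align*}
The first line shows that this space is all of~$B$. Let $U$ be the span
of the vectors $[g,h]w$ with $g,h\in B$ and $w\in V$. Comparing the two
lines gives $U\cdot S_2\subseteq K$.

The space $U$ is stable under $B$, since $b[g,h]=[bg,h]-[b,h]g$. On
$V/U$ the algebra $B$ acts through commuting diagonalizable generators.
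Hence $V/U=\bigoplus_\chi V_\chi$, where $B$ acts on $V_\chi$ by the
character~$\chi$. Let $P\subseteq S$ be generated by $U$ and by lifts
of the products $V_\chi V_{\chi'}$ with $\chi\ne\chi'$. For lifts $u,w$
of elements of $V_\chi,V_{\chi'}$ we have
\[
(bu)w-u(bw)\equiv(\chi(b)-\chi'(b))\,uw\pmod{\ideal U}.
\]
Therefore $K\subseteq P$, and $P_d\subseteq K$ for $d\ge3$. This gives
$(S/K)_d=\bigoplus_\chi\Sym^dV_\chi$ for $d\ge3$. If $|C|\le2$, then
$K=0$ and $B=\kk$, and the formula holds for all $d\ge1$. So it holds
in every degree that occurs in~\eqref{eq:rows}.

For arbitrary $T$, take the tensor product over the components
of~$G[T]$. It follows that restriction identifies $(R/I)^T$ with a
finite direct sum of modules $N(Z)$ for flats~$Z$. These contain no
nonzero nilpotents, so $I$ is radical. In positive characteristic,
$R/I$ is good by Lemmas~\ref{l:twoofthree} and~\ref{l:flat}. Condition
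(c) follows as in the last two paragraphs of the proof of
Theorem~\ref{t:radical}, and (c) implies (a) as before.
\end{proof}

\end{document}
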